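\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\rt}{\mathrm{rt}}
\numberwithin{equation}{section}

\title[Profinite coactions and direct limits]
{Coactions of profinite groups and direct limits of crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L05; Secondary: 46L55}
\keywords{$C^*$-algebra, coaction, crossed product, direct limit,
profinite group}

\begin{document}

\begin{abstract}
Let $G$ be the projective limit of a sequence of finite groups $G_n$
which coact compatibly on a $C^*$-algebra $A$. Pask, Quigg and Sims
used Landstad duality to show that $G$ coacts on $A$, and that the
crossed product by $G$ is the direct limit of the crossed products by
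the $G_n$. We give a short proof from the definitions. It rests on a
direct-sum decomposition of $C^*(G)$ in which $C^*(G_n)$ is the sum of
the first $n$ summands.

The argument also shows that the theorem holds when the $G_n$ are
compact.
\end{abstract}

\maketitle

\section{Introduction}

In this note we give an elementary proof of the main theorem of Pask,
Quigg and Sims \cite[Theorem~3.1]{PQS}. That theorem starts from
compatible coactions $\delta^n$ of finite groups $G_n$ on a
$C^*$-algebra $A$, and produces a coaction $\delta$ of
$G=\varprojlim G_n$ for which
\[
A\times_\delta G\cong\varinjlim(A\times_{\delta^n}G_n).
\]

The motivation comes from higher-rank graphs. The algebra of a
skew-product $k$-graph is a coaction crossed product \cite{PQR}, and a
tower of finite coverings of $k$-graphs yields a direct limit which is
a full corner in a $(k+1)$-graph algebra \cite{KPS}. For a tower of
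skew-products, the theorem identifies this corner as a single crossed
product. The applications in \cite{PQS} use the theorem only through
its statement, and we do not repeat them.

The proof in \cite{PQS}, which is the only earlier one we know, begins
with the direct limit $B$. It constructs a continuous action of $G$ on
$B$ from the dual actions, and an equivariant homomorphism of $C(G)$
into $M(B)$. Landstad duality \cite{Q} then shows that $B$ is the
crossed product of some coaction. An averaging argument, using the
fixed-point algebras of the dual actions, identifies the coefficient
algebra with $A$, and a last calculation relates the coaction to the
$\delta^n$.

We begin instead by writing $\delta$ down. The algebra $C^*(G)$ is a
direct sum $E_1\oplus E_2\oplus\cdots$, and its quotient map onto
$C^*(G_n)$ keeps the first $n$ coordinates. Compatibility therefore
says that the $\delta^n$ are the initial segments of one sequence of
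homomorphisms, and this sequence is $\delta$. Both the coaction axioms
and the covariance relation can be checked on initial segments. The
universal property of $B$ as a direct limit then becomes the universal
property of $A\times_\delta G$. No duality theorem, dual action or
fixed-point algebra is involved, and we never need to know that a map
into a crossed product is injective. The only fact about coactions that
we quote is the existence of crossed products, which the statement
already presupposes.

The individual ingredients are familiar. The two homomorphisms into
$M(B)$ that we use, and the second identity in~\eqref{eq:natural}, also
occur in the proof in \cite{PQS}. Passing from $G$ to a quotient group
is the standard operation of restriction, for coactions
\cite[Example~A.28]{EKQR} and for covariant pairs (see \cite{HKRW}); our
point is that it can be reversed when all the $G_n$ are used together.
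Coactions of finite and compact groups are studied through their
components at irreducible representations in, for example,
\cite{KLQ,M}. The projections in Lemma~\ref{lem:sum} are classical, and
are instances of the group-like projections of \cite{KKS}. For
skew-products of topological graphs, Kaliszewski and Quigg \cite{KQ}
construct a coaction both directly and by Landstad duality, though it
is duality that identifies their crossed product.

After fixing conventions in Section~\ref{sec:prelims}, we prove the
theorem in Section~\ref{sec:continuity}. In Section~\ref{sec:compact}
we extend it to projective limits of compact groups.

\section{Preliminaries}\label{sec:prelims}

Tensor products of $C^*$-algebras are spatial, and $[S]$ is the closed
linear span of a set $S$. We do not assume that $C^*$-algebras are
unital or separable.

\subsection{Multipliers and direct sums}
A homomorphism $\phi:C\to M(D)$ is \emph{nondegenerate} if
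$[\phi(C)D]=D$. It then has a unique extension to $M(C)$, also written
$\phi$. If the connecting maps in a direct system are nondegenerate,
then so are the canonical maps into the limit.

We write $\bigoplus$ for $c_0$-direct sums and $\prod$ for algebras of
bounded families. Tensoring with $D$ commutes with direct sums, and a
multiplier of a direct sum is a bounded family of multipliers of the
summands. Thus
\begin{equation}\label{eq:product}
M\Big(D\otimes\bigoplus_k E_k\Big)=\prod_k M(D\otimes E_k).
\end{equation}

\subsection{Coactions and crossed products}
Our reference is \cite[Appendix~A]{EKQR}. Let $H$ be a compact group,
with Haar measure of mass one, and let $u:H\to M(C^*(H))$ be the
canonical unitary representation. Viewed as a multiplier of
$C(H)\otimes C^*(H)$, the function $u$ is written $w_H$. The
comultiplication $\delta_H$ is determined by
$\delta_H(u(s))=u(s)\otimes u(s)$.

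A \emph{coaction} of $H$ on $A$ is an injective homomorphism
$\delta:A\to M(A\otimes C^*(H))$ such that
\[
[\delta(A)(1\otimes C^*(H))]=A\otimes C^*(H)
\quad\text{and}\quad
(\delta\otimes\id)\circ\delta=(\id\otimes\delta_H)\circ\delta.
\]
The first condition makes $\delta$ a nondegenerate homomorphism, so the
second makes sense.

Given nondegenerate homomorphisms $\pi:A\to M(D)$ and
$\mu:C(H)\to M(D)$, put $W_\mu:=(\mu\otimes\id)(w_H)$. The pair
$(\pi,\mu)$ is \emph{$\delta$-covariant} if
\begin{equation}\label{eq:cov}
(\pi\otimes\id)(\delta(a))=W_\mu(\pi(a)\otimes1)W_\mu^*
\quad\text{for all }a\in A.
\end{equation}
A \emph{crossed product} for $\delta$ is a $C^*$-algebra $B$ with
nondegenerate homomorphisms $j_A:A\to M(B)$ and $j_H:C(H)\to M(B)$ such
that
\begin{itemize}
\item[(a)] $(j_A,j_H)$ is $\delta$-covariant;
\item[(b)] $B=[j_A(A)j_H(C(H))]$; and
\item[(c)] for each $\delta$-covariant pair $(\pi,\mu)$ in $M(D)$ there
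is a nondegenerate homomorphism $\pi\times\mu:B\to M(D)$ with
$(\pi\times\mu)\circ j_A=\pi$ and $(\pi\times\mu)\circ j_H=\mu$.
\end{itemize}
Crossed products exist \cite[Theorem~A.41]{EKQR}. By~(b), the map
in~(c) is unique, so $B$ is unique up to canonical isomorphism. It is
denoted $A\times_\delta H$.

\subsection{Quotient groups}
A continuous surjective homomorphism $q:H\to L$ of compact groups
induces a surjection $q:C^*(H)\to C^*(L)$ with $q(u(s))=u(q(s))$, and a
unital inclusion $q^*:C(L)\to C(H)$ with $q^*(f)=f\circ q$. We have
\begin{equation}\label{eq:natural}
(q\otimes q)\circ\delta_H=\delta_L\circ q
\quad\text{and}\quad
(\id\otimes q)(w_H)=(q^*\otimes\id)(w_L).
\end{equation}
For the first identity, evaluate at $u(s)$. In the second, each side is
the function $s\mapsto u(q(s))$.

Suppose that $\delta$ and $\varepsilon$ are coactions of $H$ and $L$ on
$A$ with $(\id\otimes q)\circ\delta=\varepsilon$. For any nondegenerate
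$\pi$ and $\mu$, the second identity gives
$(\id\otimes q)(W_\mu)=W_{\mu\circ q^*}$. So $\id\otimes q$ carries the
two sides of~\eqref{eq:cov} to
\begin{equation}\label{eq:restricted}
(\pi\otimes\id)(\varepsilon(a))
\quad\text{and}\quad
W_{\mu\circ q^*}(\pi(a)\otimes1)W_{\mu\circ q^*}^*.
\end{equation}
In particular, $(j_A,j_H\circ q^*)$ is $\varepsilon$-covariant. By (b)
and~(c), it induces a nondegenerate homomorphism
$A\times_\varepsilon L\to A\times_\delta H$.

\section{Continuity of crossed products}\label{sec:continuity}

In this section we prove \cite[Theorem~3.1]{PQS}, which reads as
follows.

\begin{thm}[Pask--Quigg--Sims]\label{thm:main}
For $n\ge1$, let $q_n:G_{n+1}\to G_n$ be a surjective homomorphism of
finite groups. Put $G:=\varprojlim(G_n,q_n)$, with canonical
surjections $Q_n:G\to G_n$. Suppose that the $G_n$ have coactions
$\delta^n$ on a $C^*$-algebra $A$ such that
\begin{equation}\label{eq:compatible}
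(\id\otimes q_n)\circ\delta^{n+1}=\delta^n\quad\text{for all }n.
\end{equation}
Let $(j_A^n,j_{G_n})$ be the canonical pair for
$A\times_{\delta^n}G_n$, and let
\[
J_n:=j_A^{n+1}\times(j_{G_{n+1}}\circ q_n^*):
A\times_{\delta^n}G_n\to A\times_{\delta^{n+1}}G_{n+1}.
\]
Then exactly one coaction $\delta$ of $G$ on $A$ satisfies
\begin{itemize}
\item[(i)] $(\id\otimes Q_n)\circ\delta=\delta^n$ for all $n$,
\end{itemize}
and for this coaction
\begin{itemize}
\item[(ii)] $A\times_\delta G\cong
\varinjlim(A\times_{\delta^n}G_n,J_n)$.
\end{itemize}
\end{thm}

To prove the theorem, we first put coordinates on $C^*(G)$.

\begin{lem}\label{lem:sum}
There are $C^*$-algebras $E_1,E_2,\dots$ and identifications
\[
C^*(G)=\bigoplus_{k=1}^\infty E_k
\quad\text{and}\quad
C^*(G_n)=\bigoplus_{k=1}^n E_k
\]
under which $Q_n(x_1,x_2,\dots)=(x_1,\dots,x_n)$ for all $n$.
\end{lem}

\begin{proof}
The open normal subgroups $N_n:=\ker Q_n$ decrease and form a
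neighbourhood base at the identity. Hence their normalised
characteristic functions $p_n:=|G_n|\,1_{N_n}$ are increasing central
projections in $C^*(G)$, and form an approximate identity.

The element $u(s)p_n$ depends only on the coset $sN_n$. These $|G_n|$
elements span $C^*(G)p_n$, because $fp_n=\int_G f(s)u(s)p_n\,ds$ for
$f\in C(G)$. Since $Q_n(p_n)=1$, the map $Q_n$ takes them to the
standard basis of $C^*(G_n)$. So $Q_n$ identifies $C^*(G)p_n$ with
$C^*(G_n)$, and under this identification $Q_n(x)=xp_n$ for all
$x\in C^*(G)$. Now put $p_0:=0$ and $E_k:=C^*(G)(p_k-p_{k-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Make the identifications of Lemma~\ref{lem:sum}
and~\eqref{eq:product}. For any $C^*$-algebra $D$, an element of
$M(D\otimes C^*(G))$ is then a bounded sequence, and $\id\otimes Q_n$
returns its first $n$ terms. Likewise, an element of
$M(D\otimes C^*(G)\otimes C^*(G))$ is a bounded double sequence, and
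$\id\otimes Q_n\otimes Q_n$ returns the terms with both indices at most
$n$. So each of these two families of maps separates points.

\smallskip
\emph{The coaction.}
Since $q_n\circ Q_{n+1}=Q_n$, the map $q_n$ deletes the last
coordinate. Thus~\eqref{eq:compatible} says that there are
homomorphisms $d_k:A\to M(A\otimes E_k)$ with
$\delta^n=(d_1,\dots,d_n)$ for every $n$. As $\|d_k(a)\|\le\|a\|$, the
formula
\[
\delta(a):=(d_1(a),d_2(a),\dots)
\]
defines a homomorphism $\delta:A\to M(A\otimes C^*(G))$. It is the only
map satisfying~(i), and it is injective because $\delta^1$ is.

For $x$ in the ideal $C^*(G_n)=E_1\oplus\dots\oplus E_n$ of $C^*(G)$,
we have $\delta(a)(1\otimes x)=\delta^n(a)(1\otimes x)$. Since
$\delta^n$ is a coaction, these elements have closed span
$A\otimes C^*(G_n)$. The union of these ideals of $C^*(G)$ is dense, so
$[\delta(A)(1\otimes C^*(G))]=A\otimes C^*(G)$. Moreover, (i)
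and~\eqref{eq:natural} give
\begin{align*}
(\id\otimes Q_n\otimes Q_n)\circ(\delta\otimes\id)\circ\delta
 &=(\delta^n\otimes\id)\circ\delta^n,\\
(\id\otimes Q_n\otimes Q_n)\circ(\id\otimes\delta_G)\circ\delta
 &=(\id\otimes\delta_{G_n})\circ\delta^n.
\end{align*}
The right-hand sides agree for every $n$. Hence
$(\delta\otimes\id)\circ\delta=(\id\otimes\delta_G)\circ\delta$, and
$\delta$ is a coaction.

\smallskip
\emph{The crossed product.}
The two sides of~\eqref{eq:cov} are equal if and only if they have the
same image under every $\id\otimes Q_n$. By~\eqref{eq:restricted}, this
means that
\begin{equation}\label{eq:key}
\begin{gathered}
(\pi,\mu)\text{ is $\delta$-covariant if and only if}\\
(\pi,\mu\circ Q_n^*)\text{ is $\delta^n$-covariant for every }n.
\end{gathered}
\end{equation}

Let $B:=\varinjlim(A\times_{\delta^n}G_n,J_n)$, with canonical maps
$K_n$. By the Stone--Weierstrass theorem,
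$C(G)=\varinjlim(C(G_n),q_n^*)$, with canonical maps $Q_n^*$. Since
$J_n\circ j_A^n=j_A^{n+1}$ and
$J_n\circ j_{G_n}=j_{G_{n+1}}\circ q_n^*$, there are nondegenerate
homomorphisms $j_A:A\to M(B)$ and $j_G:C(G)\to M(B)$ such that
\begin{equation}\label{eq:pair}
(j_A,\,j_G\circ Q_n^*)=(K_n\circ j_A^n,\,K_n\circ j_{G_n})
\quad\text{for all }n.
\end{equation}
We check that $(B,j_A,j_G)$ satisfies (a)--(c).

The pair~\eqref{eq:pair} is the image under $K_n$ of a
$\delta^n$-covariant pair, so it is $\delta^n$-covariant,
and~\eqref{eq:key} gives~(a). The range of $K_n$ is
$[j_A(A)j_G(Q_n^*(C(G_n)))]$, and taking the closure of the union over
$n$ gives~(b).

For~(c), let $(\pi,\mu)$ be a $\delta$-covariant pair in $M(D)$.
By~\eqref{eq:key} we can form $\rho_n:=\pi\times(\mu\circ Q_n^*)$, and
$\rho_{n+1}\circ J_n=\rho_n$ because $Q_{n+1}^*\circ q_n^*=Q_n^*$. So
there is a homomorphism $\rho:B\to M(D)$ with $\rho\circ K_n=\rho_n$,
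and it is nondegenerate because $\rho_1$ is. By~\eqref{eq:pair}, we
have $\rho\circ j_A=\pi$ and
$\rho\circ j_G\circ Q_n^*=\mu\circ Q_n^*$ for all $n$, whence
$\rho\circ j_G=\mu$. Thus $B$ is a crossed product for $\delta$, which
proves~(ii).
\end{proof}

\begin{rmk}
The action of $G$ on $B$ with which the proof in \cite{PQS} begins can
be read off from~\eqref{eq:pair}. The dual action satisfies
$\widehat\delta_s\circ j_A=j_A$ and
$\widehat\delta_s\circ j_G=j_G\circ\rt_s$, where $\rt$ is right
translation. Since $\rt_s\circ Q_n^*=Q_n^*\circ\rt_{Q_n(s)}$, we obtain
$\widehat\delta_s\circ K_n=K_n\circ\widehat{\delta^n}_{Q_n(s)}$.
\end{rmk}

The construction also gives a formula for $\delta$ in the setting which
motivated the theorem.

\begin{example}
Let $\Lambda$ be a row-finite $k$-graph with no sources, and let
$c_n:\Lambda\to G_n$ be functors with $q_n\circ c_{n+1}=c_n$. The
coactions $\delta^n(s_\lambda)=s_\lambda\otimes u(c_n(\lambda))$ on
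$C^*(\Lambda)$ from \cite[Theorem~7.1]{PQR}
satisfy~\eqref{eq:compatible}. Put $c(\lambda):=(c_n(\lambda))_n\in G$.
Then
\[
\delta(s_\lambda)=s_\lambda\otimes u(c(\lambda)),
\]
since the two sides have the same image under each $\id\otimes Q_n$.
\end{example}

\section{Projective limits of compact groups}\label{sec:compact}

Finiteness of the $G_n$ was used only in the proof of
Lemma~\ref{lem:sum}. We can dispense with it by appealing to the
Peter--Weyl theorem in the following form: for a compact group $H$,
each irreducible unitary representation $\sigma\in\widehat H$ acts on a
finite-dimensional space $V_\sigma$, and $x\mapsto(\sigma(x))_\sigma$
is an isomorphism of $C^*(H)$ onto
$\bigoplus_{\sigma\in\widehat H}\mathcal B(V_\sigma)$ (see
\cite[Chapter~3]{W}).

\begin{prop}
Theorem~\ref{thm:main} remains true if the $q_n$ are continuous
surjective homomorphisms of compact Hausdorff groups.
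\end{prop}

\begin{proof}
It suffices to establish Lemma~\ref{lem:sum}. Composition with the
$Q_n$ gives inclusions
$\widehat G_1\subset\widehat G_2\subset\dots\subset\widehat G$. In the
Peter--Weyl decompositions, $Q_n$ keeps exactly the coordinates indexed
by $\widehat G_n$.

Given $\sigma\in\widehat G$, choose a neighbourhood $O$ of $1$ in the
unitary group of $V_\sigma$ which contains no nontrivial subgroup. The
neighbourhood $\sigma^{-1}(O)$ of the identity contains $\ker Q_n$ for
some $n$. Then $\sigma$ is trivial on $\ker Q_n$, so
$\sigma\in\widehat G_n$. Thus $\widehat G=\bigcup_n\widehat G_n$, and
we may take $E_k$ to be the direct sum of the $\mathcal B(V_\sigma)$
over $\sigma\in\widehat G_k\setminus\widehat G_{k-1}$, where
$\widehat G_0:=\emptyset$.
\end{proof}

\end{document}
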